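\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Infinitely many sinks]{Globally coupled Anosov diffeomorphisms:\\ Infinitely many sinks in every large system}
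\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare finite and infinite systems of globally coupled Anosov diffeomorphisms beyond weak coupling. We find open sets of smooth pair interactions for which the infinite system has a \emph{unique physical state}, attracting all absolutely continuous states, while for a generic interaction the system of $N$ particles has \emph{infinitely many sinks for every large $N$}. The statistics of these sinks stay far from the physical state, so the limits of large time and large size do not commute. Near cat maps of even trace coupled through a sine, we determine the \emph{exact coupling strength} at which this begins.
\end{abstract}
\maketitle

\section{Introduction}
A globally coupled map consists of $N$ identical particles, each driven by the empirical distribution of all of them \cite{Kan}. If $N$ tends to infinity first, the distribution evolves under a nonlinear operator, the self-consistent transfer operator. The ergodic theory of the finite system concerns the opposite order of limits. The main reason to study invariant states of the infinite system is the expectation that they describe the physical measures of large finite systems.

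For expanding maps this expectation is supported by the work of J\"arvenp\"a\"a \cite{J} and Keller \cite{K00}. Ekstroem, Tanzi and Tenaglia \cite{ETT} proved propagation of chaos, uniformly in time, for weakly coupled expanding maps, and Tenaglia and Tanzi \cite{TT} proved it for noisy maps. For Anosov diffeomorphisms, Bahsoun, Liverani and S\'elley \cite{BLS} showed that the weakly coupled infinite system has a unique physical state, with exponential convergence to equilibrium.

Less is known at strong coupling. In the examples of Bardet, Keller and Zweim\"uller \cite{BKZ} and of Bahsoun and Liverani \cite{BL}, the infinite system has several physical states and the finite systems have one physical measure. Wormell \cite{W} gave numerical evidence of a homoclinic tangency for an infinite system, and discussed its bearing on the chaotic hypothesis of Gallavotti and Cohen \cite{GC}. In all these examples the complicated behavior is displayed by the self-consistent operator. Finite systems can also lose ergodicity through a discontinuous coupling \cite{F}, or synchronize when the coupling overcomes the expansion of the individual map. This leaves a basic question. Suppose that the interaction is smooth, that each particle is moved by uniformly Anosov maps whatever the others do, and that the infinite system has a unique, globally attracting physical state. Must the physical measures of large finite systems be close to that state?

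In this work we show that the answer is no, and that the failure is locally generic (Theorem \ref{thm:main}). For a single interaction, independent of $N$, all large finite systems have infinitely many attracting periodic orbits. Their statistics approach a Dirac mass, while the physical state of the infinite system is close to Lebesgue measure. We also give a non-perturbative condition under which the answer is yes (Theorem \ref{thm:limit}). For the sine coupling of Example \ref{ex:sine} the two results meet at an explicit threshold, at which the infinite system has no bifurcation.

The generic coexistence of infinitely many sinks was discovered by Newhouse \cite{N}. Its extension to higher dimensions by Palis and Viana \cite{PV} starts from a saddle with one unstable direction, while ours has $N$. The idea that multipliers of equal modulus allow a tangency to act on several unstable directions is due to Gonchenko, Turaev and Shil'nikov \cite{GTS,Tu}. The idea of mixing multipliers by concatenating homoclinic transitions is taken from Bonatti, D\'iaz and Pujals \cite{BDP}, who work in the $C^1$ topology. These works allow arbitrary perturbations of one diffeomorphism. Here we may only change a pair interaction, in the $C^\infty$ topology and within an open set that does not depend on $N$. Two features of mean field systems make this possible. First, the permutation symmetry produces multipliers of multiplicity $N-1$, and excursions of single particles generate the whole linear group on the corresponding eigenspaces. Second, the fraction of particles that follow a given itinerary acts as a bifurcation parameter inside the phase space. This makes tangencies persistent with no appeal to thickness.

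The paper is organised as follows. Section \ref{sec:system} contains the setting, the results, the strategy of the proof and two examples. The proofs are in Section \ref{sec:proofs}. Appendix \ref{app:lin} collects the linear algebra, and Appendix \ref{app:hyp} contains hyperbolicity estimates that are uniform in $N$.

\section{The system and the statement of the main results}\label{sec:system}
\subsection{The individual map and the coupling}\ \\
Let $M=\TT^2$, fix an integer $\tau\ge3$ and consider the Anosov automorphism
\[
A=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix}.
\]
For $\tau=3$ it is conjugate to Arnold's cat map. We write $q(x)$ for the second coordinate of a point or a vector, and $e=(0,1)$. A \emph{kernel} is an element of the Fr\'echet space $\cK=C^\infty(M\times M,\RR^2)$. Given a kernel $K$ and a probability measure $\mu$ on $M$, set
\[
T_\mu(x)=Ax+\int_M K(x,y)\,d\mu(y).
\]
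A nonlinear individual map is included, since $K$ may contain a term that depends only on $x$.

\subsection{Finite and infinite systems}\ \\
For $x\in M^N$ let $\mu_x=\frac1N\sum_i\delta_{x_i}$. The finite and the infinite system are
\[
F_N(x)_i=T_{\mu_x}(x_i)=Ax_i+\frac1N\sum_{j=1}^NK(x_i,x_j),
\qquad
\cL(\mu)=(T_\mu)_*\mu .
\]
\begin{definition}
A fixed point of $\cL$ is a physical state if it is the weak limit of $\cL^n(\mu)$ for some absolutely continuous $\mu$ \cite{BLS}. An invariant measure of $F_N$ is physical if it describes the time averages of a set of positive Lebesgue measure. A sink is a periodic orbit whose multipliers all have modulus less than one.
\end{definition}
The uniform measure on a sink is physical, and its basin contains an open set.

\subsection{Assumptions on the coupling}\ \\
We work near the kernels
\[
K_g(x,y)=g(q(y))\,e,\qquad g\in C^\infty(\TT,\RR),
\]
where $g$ need not be small. For $z\in M$ define an operator on $\ell^2(\ZZ)$ by
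\[
(H_z\xi)_t=\big(\tau+g'(q(A^tz))\big)\xi_t-\xi_{t+1}-\xi_{t-1}.
\]
We distinguish two regimes:
\begin{align}
&\min g'>2-\tau; \tag{C1}\label{C1}\\
&g\text{ is odd, }g'(0)>0,\text{ and }\inf\operatorname{spec}H_z<0\text{ for some }z\in M. \tag{C2}\label{C2}
\end{align}

\subsection{Statement of the main results}\ \\
The first theorem describes the infinite system for every $g$, and the finite systems under \eqref{C1}.

\begin{theorem}\label{thm:limit}
For every $g$ there is a neighborhood $\cU$ of $K_g$ such that the following holds for all $K\in\cU$.
\begin{itemize}
\item[(i)] The maps $T_\mu$ are Anosov diffeomorphisms with common cones and constants, and all the $F_N$ are diffeomorphisms.
\item[(ii)] There is a unique physical state $h$, and $\cL^n(\mu)\to h$ weakly for every absolutely continuous $\mu$. The convergence is exponential for smooth densities and test functions. Moreover, $h\to\Leb$ as $K\to K_g$.
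\item[(iii)] If \eqref{C1} holds, every $F_N$ is Anosov and has a unique physical measure $m_N$. Under $m_N$, the empirical measure $\mu_x$ converges to $h$ in probability as $N\to\infty$.
\end{itemize}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{C2}. Every neighborhood of $K_g$ contains a nonempty open set $\cV\subset\cU$ with the following property. There are $N_0\in\NN$ and a residual set $\mathcal R\subset\cV$ such that, for all $K\in\mathcal R$ and all $N\ge N_0$, the map $F_N$ has infinitely many sinks. Their measures accumulate on the Dirac mass at $(p,\dots,p)$, for a point $p\in M$ that depends only on $K$.
\end{theorem}

Thus, for $K\in\mathcal R$ and each $N\ge N_0$, there is an open set of initial conditions for which $\lim_n\frac1n\sum_{t<n}\mu_{F_N^tx}$ is as close to $\delta_p$ as we wish. If the particles are sampled independently from any density and $N$ tends to infinity first, the limit is $h$, which is close to Lebesgue measure.

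\begin{remark}
The sinks are not due to synchronization or clustering. If $x_i=x_j$, a small displacement between these two particles evolves by the derivatives of the maps $T_\mu$, which have an expanding cone. Hence on a sink all the particles are distinct. Note also that a perturbation of $K_g$ is needed, since for $K_g$ the map $F_N$ preserves volume.
\end{remark}

\begin{remark}
We do not estimate the basins, and we do not claim that almost every orbit converges to a sink. Nor do we know whether $\mathcal R$ is large in the sense of measure.
\end{remark}

\subsection{A criterion for sinks}\label{sec:crit}\ \\
Theorem \ref{thm:main} rests on a criterion that applies to any kernel. Let $N\ge3$, let $F_N$ be a diffeomorphism, and suppose that $T_{\delta_p}(p)=p$. Then $O=(p,\dots,p)$ is fixed by $F_N$. Let $\lambda,\nu$ be the eigenvalues of $A+\partial_1K(p,p)$, with unit eigenvectors $e_u,e_s$. Let $\lambda_c,\nu_c$ be those of $A+\partial_1K(p,p)+\partial_2K(p,p)$. We assume
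\begin{equation}\tag{S1}\label{S1}
\begin{gathered}
\lambda_c>\lambda>1>\nu>\nu_c>0\ \text{ are multiplicatively independent},\\
\lambda_c(\lambda\nu)^{N-1}<1.
\end{gathered}
\end{equation}
Put $V=\{v\in\RR^N:\sum v_i=0\}$. In a basis of eigenvectors,
\[
\Lambda:=DF_N(O)=\diag(\lambda_c,\ \lambda I_V,\ \nu I_V,\ \nu_c).
\]
The two middle eigenspaces are $V\otimes e_u$ and $V\otimes e_s$, and the other two are tangent to the diagonal of $M^N$. Block matrices always refer to this splitting. The letters $L$ and $U$ denote block lower and upper triangular matrices whose diagonal blocks are the identity.

By \eqref{S1} there are no resonances. So Sternberg's theorem \cite{St} gives a smooth chart $\Psi$ at $O$ with $D\Psi(O)=I$ and $\Psi\circ F_N=\Lambda\Psi$. After averaging $\pi^{-1}\circ\Psi\circ\pi$ over the permutations $\pi$ of the particles, we may assume that $\Psi$ commutes with them.

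An \emph{excursion} is an orbit $\gamma=(x(t))_{t\in\ZZ}$, other than $O$, that tends to $O$ as $|t|\to\infty$. If $\zeta(t+1)=DF_N(x(t))\zeta(t)$, there are vectors $\zeta^\pm$ such that $D\Psi(x(t))\zeta(t)=\Lambda^t\zeta^\pm$ for large $\pm t$. Define the matrix $B(\gamma)$ by $\zeta^+=B(\gamma)\zeta^-$. We write $\det_j$ for the leading principal minor of order $j$. The excursion is transverse exactly when $\det_NB(\gamma)\ne0$. We call it \emph{regular} if $B(\gamma)=L\,\Delta(\gamma)\,U$ with $\Delta(\gamma)$ block diagonal. Regular excursions are transverse.

Let $\ff_i\in V$ be the orthogonal projection of the $i$-th basis vector of $\RR^N$, and let $P_i$ be the orthogonal projection of $V$ onto $\RR\ff_i$. Given a finite family of excursions, a configuration $x(t)$ on one of them is \emph{free} if its coordinates are distinct and no pair $(x_i(t),x_j(t))$, $i\ne j$, is a pair of coordinates of any other configuration of the family.

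\begin{theorem}\label{thm:crit}
Assume \eqref{S1} and the following.
\begin{itemize}
\item[(S2)] There are regular excursions $\gamma_1,\gamma_2,\gamma_3$ such that the middle blocks of $\Delta(\gamma_l)$ are positive multiples of $\exp(v_l^uP_1)$ and $\exp(v_l^sP_1)$. The vectors $v_l=(v_l^u,v_l^s)$ generate a dense semigroup of $\RR^2$.
\item[(S3)] There are two further excursions with $\det_1B(\gamma')=0$ and $\det_NB(\gamma'')=0$. Each has a configuration that is free in the family $\{\gamma_1,\gamma_2,\gamma_3,\gamma',\gamma''\}$.
\end{itemize}
Then there are kernels, arbitrarily close to $K$ and equal to $K$ near $(p,p)$, for which $F_N$ has a sink whose measure is arbitrarily close to $\delta_O$.
\end{theorem}

The strategy is as follows. The excursion $\gamma'$ exchanges the strongest unstable direction with another unstable direction, and $\gamma''$ exchanges an unstable direction with a stable one. Permuted copies of $\gamma_1,\gamma_2,\gamma_3$ rearrange the directions inside each middle block. Together they give a periodic orbit whose derivative permutes the first $2N-1$ directions cyclically. The corresponding multipliers have equal modulus, and by \eqref{S1} their product is small. It then remains to show that, for each large $N$, conditions (S1)--(S3) hold on a dense subset of one fixed open set of kernels.

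\subsection{Examples}
\begin{example}\label{ex:sine}
Let $\tau$ be even and $g(q)=\frac{\kappa}{2\pi}\sin2\pi q$, with $\kappa\ge0$. If $\kappa<\tau-2$, then \eqref{C1} holds. The point $z=(\frac12,\frac12)$ is fixed by $A$ and $\inf\operatorname{spec}H_z=\tau-2-\kappa$, so \eqref{C2} holds for every $\kappa>\tau-2$. The threshold $\kappa=\tau-2$ is therefore sharp.
\end{example}

\begin{example}
Let $\tau\ge3$ and let $g$ be odd with $g'(0)>0$. Testing $H_z$ on a sequence supported at one point shows that $\kappa g$ satisfies \eqref{C2} as soon as $\kappa\min g'<-\tau$. So does $q\mapsto\kappa g(nq)/n$, for every $n\in\NN$. Hence the conclusion of Theorem \ref{thm:main} can hold with all the maps $T_\mu$ in a prescribed $C^\infty$ neighborhood of $A$.
\end{example}

\section{Proofs}\label{sec:proofs}
Constants denoted by $C$ or $c$ do not depend on $N$. Item (i) of Theorem \ref{thm:limit} is proved in Appendix \ref{app:hyp}.

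\subsection{Sequential Anosov maps and the infinite system}\ \\
We use the following known properties of the transfer operators $\cL_S$ on anisotropic spaces; see \cite{GL}, and \cite[Section 3]{BLS} for compositions. There are $r\in\NN$, $\vartheta\in(0,1)$ and Banach spaces $C^r\subset\cB^2\subset\cB^1\subset(C^r)'$ such that, for all maps in a $C^r$ neighborhood of $A$,
\begin{equation}\label{eq:known}
\begin{split}
&\|\vf f\|_1\le C\|\vf\|_{C^r}\|f\|_1,\qquad
\|\cL_{S_n}\cdots\cL_{S_1}f\|_i\le C\|f\|_i\quad(i=1,2),\\
&\|\cL_{S_n}\cdots\cL_{S_1}f\|_1\le C\vartheta^n\|f\|_1\quad\text{if }\textstyle\int f=0,\\
&\|(\cL_S-\cL_{S'})f\|_1\le C\,d_{C^r}(S,S')\|f\|_2 .
\end{split}
\end{equation}
For measures, let $\|\cdot\|$ be the norm dual to $C^{r+1}$. For a sequence $\bmu=(\mu_t)$ of probability measures, put $T^n_\bmu=T_{\mu_{n-1}}\circ\cdots\circ T_{\mu_0}$ and $R_n(\bmu)=(T^n_\bmu)_*\Leb$.

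\begin{lemma}\label{lem:seq}
Let $\eps=\|K-K_g\|_{C^{2r+1}}$ be small. After increasing $\vartheta<1$, we have for all probability densities $f\in C^r$
\begin{gather}
\|R_n(\bmu)-\Leb\|\le C\eps,\qquad
\|(T^n_\bmu)_*(f\,dx)-R_n(\bmu)\|\le C\vartheta^n\|f\|_{C^r},\label{eq:mem}\\
\|R_n(\bmu)-R_n(\bmu')\|\le C\eps\sum_{t<n}\vartheta^{n-t}\|\mu_t-\mu'_t\|.\label{eq:resp}
\end{gather}
Moreover, if $\|\vf_t\|_{C^r}\le\beta$ and $\beta$ is small, then
\begin{equation}\label{eq:exp}
\int_M\exp\sum_{t<n}\big(\vf_t\circ T^t_\bmu-R_t(\bmu)(\vf_t)\big)\,dx\le e^{C\beta^2n}.
\end{equation}
\end{lemma}
\begin{proof}
Write $T_\mu(x)=Ax+\mu(g\circ q)e+k_\mu(x)$. Then $\|k_\mu\|_{C^{r+1}}\le C\eps$ and $\|k_\mu-k_{\mu'}\|_{C^r}\le C\eps\|\mu-\mu'\|$. Let $(c_t)_{t\in\ZZ}$ be the bounded solution in $\RR^2$ of
\[
c_{t+1}=Ac_t+\mathbf 1_{\{0\le t<n\}}\,\mu_t(g\circ q)e .
\]
Primes will refer to $\bmu'$. Since $A$ is hyperbolic, $|c_t-c'_t|\le C\sum_{j<n}\vartheta^{|t-j|}\|\mu_j-\mu_j'\|$. In the frame translated by $c_t$ the maps become $S_t(x)=Ax+k_{\mu_t}(x+c_t)$, and \eqref{eq:known} applies to them.

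Let $\tilde R_t=\cL_{S_{t-1}}\cdots\cL_{S_0}1$, so that $R_n(\bmu)(\vf)=\tilde R_n(\vf(\cdot+c_n))$. Telescoping gives
\[
\|\tilde R_n-\tilde R_n'\|_1\le C\sum_{t<n}\vartheta^{n-t}d_{C^r}(S_t,S_t'),
\]
and comparison with $A$ gives $\|\tilde R_n-1\|_1\le C\eps$. Together with the second line of \eqref{eq:known}, this proves \eqref{eq:mem}.

Next, $d_{C^r}(S_t,S'_t)\le C\eps(|c_t-c'_t|+\|\mu_t-\mu_t'\|)$. The function $\vf(\cdot+c_n)-\vf(\cdot+c'_n)$ has zero integral, so $\tilde R_n$ gives it a value of size at most $C\eps|c_n-c'_n|\,\|\vf\|_{C^{r+1}}$. Adding the two contributions proves \eqref{eq:resp}.

For \eqref{eq:exp}, let $\psi_t$ be the centered function $\vf_t$ in the translated frame. Set $f_0=1$, $f_{t+1}=\cL_{S_t}(e^{\psi_t}f_t)$, $Z_t=\int f_t$ and $\hat f_t=f_t-Z_t\tilde R_t$. The integral in \eqref{eq:exp} is $Z_n$, and
\[
Z_{t+1}\le(1+C\beta^2)Z_t+C\beta\|\hat f_t\|_1 .
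\]
Also $\hat f_{t+1}=\cL_{S_t}(\hat f_t+d_t)$, where $\int d_t=0$ and $\|d_t\|_1\le C\beta(Z_t+\|\hat f_t\|_1)$. For small $\beta$, \eqref{eq:known} gives $\|\hat f_t\|_1\le C\beta\max_{j\le t}Z_j$. Hence $Z_n\le(1+C\beta^2)^n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:limit}(ii)]
Let $\mu$ be within $\eta$ of $f\,dx$ in total variation, where $f$ is a smooth probability density. By \eqref{eq:mem} and \eqref{eq:resp}, the numbers $\delta_n=\|\cL^n(\mu)-\cL^n(\Leb)\|$ satisfy
\[
\delta_n\le\eta+C\vartheta^n\|f\|_{C^r}+C\eps\sum_{t<n}\vartheta^{n-t}\delta_t .
\]
For small $\eps$, induction gives $\delta_n\le2\eta+2C\vartheta^{n/2}\|f\|_{C^r}$. The choice $\mu=\cL(\Leb)$, $\eta=0$, shows that $\cL^n(\Leb)$ converges exponentially to a measure $h$. It is a fixed point because $\cL$ is weakly continuous. For absolutely continuous $\mu$ we can take $\eta$ arbitrarily small, so $\cL^n(\mu)\to h$. Finally, $\|h-\Leb\|\le C\eps$ by \eqref{eq:mem}.
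\end{proof}

\subsection{The finite systems under \eqref{C1}}\ \\
Put $\Theta_n(x)=\frac1n\sum_{t<n}\|\mu_{F_N^tx}-h\|$.

\begin{lemma}\label{lem:ld}
For each $\eta>0$ there is $c_\eta>0$ such that $\Leb\{\Theta_n>\eta\}\le e^{-c_\eta nN}$ for all large $n$ and all $N\ge N(n,\eta)$.
\end{lemma}
\begin{proof}
Let $\mu_t=\mu_{F_N^tx}$ and $\mu'_t=\cL^t(\Leb)=R_t(\bmu')$. Summing \eqref{eq:resp} gives
\[
\sum_{t<n}\|\mu_t-\mu'_t\|\le2\sum_{t<n}\|\mu_t-R_t(\bmu)\| .
\]
Since $\sum_t\|\mu_t'-h\|<\infty$, for large $n$ the inequality $\Theta_n(x)>\eta$ implies $\frac1N\sum_i\Phi(x_i)>\eta n/3$ for some function
\[
\Phi=\sum_{t<n}\big(\vf_t\circ T^t_\bmu-R_t(\bmu)(\vf_t)\big),\qquad\|\vf_t\|_{C^{r+1}}\le1 .
\]
For fixed $n$, the functions of this form, with $\bmu$ arbitrary, are bounded and equicontinuous. So we may take $\Phi$ in a finite subfamily independent of $N$, if we replace $\eta n/3$ by $\eta n/4$. By \eqref{eq:exp} and Markov's inequality, each such $\Phi$ contributes at most $\exp(nN(C\beta^2-\beta\eta/4))$. Choose $\beta$ small.
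\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:limit}(iii)]
The first assertion is part of Lemma \ref{lem:entropy}. Fix $\eta$, take $\delta$ much smaller than $\eta$, and let $\cP$ be the partition given by that lemma. On each atom $\Theta_n$ varies by at most $C\delta$. Hence the union $E$ of the atoms that meet $\{\Theta_n>2\eta\}$ is contained in $\{\Theta_n>\eta\}$. The entropy inequality reads
\[
m_N(E)\log\frac1{\Leb(E)}\le\log2+\sum_{P\in\cP}m_N(P)\log\frac{m_N(P)}{\Leb(P)} .
\]
By invariance of $m_N$, Lemma \ref{lem:ld} and \eqref{eq:entropy},
\[
\limsup_{N\to\infty}\int\|\mu_x-h\|\,dm_N=\limsup_{N\to\infty}\int\Theta_n\,dm_N\le2\eta+\frac C{c_\eta}\Big(\delta+\frac{|\log\delta|}n\Big).
\]
Let $n\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{From excursions to sinks}
\begin{proof}[\bf Proof of Theorem \ref{thm:crit}]
\emph{Step 1: perturbation at a free configuration.} This is a version of Franks' lemma \cite{Fr} for pair interactions. Let $x^*$ be one of the two free configurations. The pairs of coordinates along the five excursions accumulate only at $(p,p)$. For $i\ne j$ we can thus choose cutoffs $\chi_{ij}$ on $M\times M$, equal to one near $(x_i^*,x_j^*)$, whose supports avoid each other, the diagonal and all the other pairs. We keep the supports for the two free configurations disjoint.

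Given $x$ near $x^*$, vectors $w_i\in\RR^2$ and $2\times2$ matrices $E_{ij}$, add to $K$ the kernel
\[
(y,y')\mapsto N\sum_{i\ne j}\chi_{ij}(y,y')\Big[\frac{w_i+E_{ii}(y-x_i)}{N-1}+E_{ij}(y'-x_j)\Big].
\]
This adds $w$ to $F_N(x)$ and $E$ to $DF_N(x)$. It does not change $F_N$ near $O$, near the other configurations of the family, or near the permuted copies of $\gamma_1,\gamma_2,\gamma_3$. It tends to zero in $\cK$ with $(w,E)$.

\emph{Step 2: closing.} Fix two finite lists of permuted copies of $\gamma_1,\gamma_2,\gamma_3$, of lengths $l_1$ and $l_2$. Consider the cyclic itinerary: $\gamma'$, the first list, $\gamma''$, the second list. Cut each excursion at times $\pm t_1$, with $t_1$ so large that its tails lie in the chart $\Psi$ and the free configurations occur at times $|t|<t_1$.

Take a small $N$-dimensional disc through the last point of $\gamma'$, transverse to the stable manifold of $O$. By the inclination lemma, its image after $n-2t_1$ iterates in the chart contains discs that converge in $C^1$ to the local unstable manifold as $n\to\infty$. A regular excursion carries these to discs that converge to a disc transverse to the stable manifold, so we can repeat the argument. We obtain orbit segments that follow the first list from $\gamma'$ to $\gamma''$. In the same way we obtain segments that follow the second list from $\gamma''$ to $\gamma'$.

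Together they form a periodic pseudo-orbit of period $(l_1+l_2+2)n$ with two jumps, which we place at the free configurations. As $n\to\infty$, the jumps tend to zero, the pseudo-orbit converges to the excursions of the itinerary, and its uniform measure tends to $\delta_O$. For large $n$, only the two jump points have pairs in the supports of the cutoffs.

The product of the derivatives along the pseudo-orbit is conjugate to
\begin{equation}\label{eq:return}
X_{2,n}\,B''_n\,X_{1,n}\,B'_n,\qquad B'_n\to B(\gamma'),\quad B''_n\to B(\gamma'').
\end{equation}
Here $X_{i,n}$ is the product associated with the $i$-th list, of the form considered in Lemma \ref{lem:prod}. By Step 1, a small change of kernel closes the two jumps and replaces $B'_n,B''_n$ by any matrices close enough to $B(\gamma'),B(\gamma'')$, leaving $X_{1,n},X_{2,n}$ unchanged. For large $n$, the closeness required does not depend on the lists.

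\emph{Step 3: choice of the lists.} Let $\Pi_j$ be the matrix of the transposition $(j,j+1)$. By (S3) and Lemma \ref{lem:cell}, we can approximate $B(\gamma')$ and $B(\gamma'')$ as well as we like by
\begin{equation}\label{eq:cells}
L_1Q_1\Pi_1Q_1'U_1\qquad\text{and}\qquad L_2Q_2\Pi_NQ_2'U_2,
\end{equation}
where $Q_i,Q_i'$ are invertible and block diagonal. Fix these matrices.

Let $\Delta_i$ be the ordered product of the matrices $\Delta(\gamma)$ over the $i$-th list. Permuting the particles replaces $P_1$ by any $P_j$. So, by (S2) and Lemma \ref{lem:group}, the two middle blocks of $\Delta_i$ can approximate, up to positive factors, any two matrices with positive determinant. Hence we can choose the lists so that
\[
Q_2'\Delta_1Q_1=R_1C_1,\qquad Q_1'\Delta_2Q_2=R_2C_2,
\]
where $R_1,R_2$ are as close to the identity as we like, $C_1$ is diagonal, and $C_2$ is a diagonal matrix times the matrix of the permutation
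\[
\sigma=(2,3,\dots,N)(N+1,\dots,2N-1).
\]
The signs of the determinants are absorbed in the diagonal factors.

Put $n_i=(l_i+1)n$ and insert \eqref{eq:cells} in place of $B'_n,B''_n$. By Lemma \ref{lem:prod}, the product \eqref{eq:return} becomes conjugate to
\[
E_1R_2C_2\Lambda^{n_2}E_2\;\Pi_N\;E_3R_1C_1\Lambda^{n_1}E_4\;\Pi_1,
\]
where $E_1,\dots,E_4\to I$ as $n\to\infty$. In \eqref{eq:cells}, replace $\Pi_N$ by $E_2^{-1}\Pi_NR_1^{-1}E_3^{-1}$ and $\Pi_1$ by $E_4^{-1}\Pi_1R_2^{-1}E_1^{-1}$. This is again a small change. The derivative along the resulting periodic orbit is conjugate to
\[
Z=C_2\Lambda^{n_2}\Pi_NC_1\Lambda^{n_1}\Pi_1 .
\]
A transposition that joins two cycles of a permutation merges them. Thus $\sigma\circ(N,N+1)\circ(1,2)$ is a single cycle on $\{1,\dots,2N-1\}$, and $Z$ permutes the corresponding coordinate lines cyclically. On their span, $Z^{2N-1}$ is a scalar of modulus
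\[
\text{const}\cdot\big(\lambda_c(\lambda\nu)^{N-1}\big)^{n_1+n_2}.
\]
The remaining eigenvalue of $Z$ is $\text{const}\cdot\nu_c^{n_1+n_2}$. The constants do not depend on $n$. By \eqref{S1}, the orbit is a sink for large $n$.
\end{proof}

\subsection{Excursions of a single particle}\label{sec:single}\ \\
From now on we assume \eqref{C2}. For $K_g$ we can take $p=0$, and the two matrices that define $\lambda,\nu$ and $\lambda_c,\nu_c$ have determinant one and traces $\tau$ and $\tau+g'(0)$. Hence $p$ has a continuation $p(K)$, and the ordering in \eqref{S1} holds near $K_g$. The points homoclinic to $0$ under $A$ form a dense subgroup of $M$. We call them simply homoclinic.

Suppose that \eqref{S1} holds. In the chart $\Psi$ we see that every excursion has \emph{amplitudes} $a,a^+\in V$ such that
\begin{equation}\label{eq:ampl}
\begin{aligned}
x_i(t)-p&=\lambda^ta_ie_u+o(\lambda^t)&&(t\to-\infty),\\
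x_i(t)-p&=\nu^ta^+_ie_s+o(\nu^t)&&(t\to+\infty).
\end{aligned}
\end{equation}
The amplitude $a$ is continuous on the local unstable manifold. Since $\Psi$ commutes with transpositions, the conditions $x_i=x_j$, $a_i=a_j$ and $a_i^+=a_j^+$ are equivalent.

\begin{lemma}\label{lem:single}
Let $z\ne0$ be homoclinic. Near $(K,\theta)=(K_g,0)$ there are continuous functions $v_z(K,\theta)\in\RR^2$ and $\alpha_z(K,\theta)\in\RR$ with the following property. If $\theta=1/N$ and \eqref{S1} holds, then $F_N$ has a regular excursion $\gamma_z$ uniformly close to $(A^tz,0,\dots,0)$. Its middle blocks are as in {\rm(S2)}, with vector $v_z$, and its amplitude is $a=\alpha_z\ff_1$. Moreover, $z=\alpha_z(K_g,0)\,e_u$ modulo $\ZZ^2$.
\end{lemma}
\begin{proof}
Define $G(x,b)=(T_\mu x,T_\mu b)$ on $M^2$, with $\mu=\theta\delta_x+(1-\theta)\delta_b$. For $\theta=1/N$ this is the restriction of $F_N$ to the configurations $(x,b,\dots,b)$. For every $\theta$ the eigenvalues of $DG(p,p)$ are $\lambda_c,\lambda,\nu,\nu_c$.

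At $(K_g,0)$, the sequence $(A^tz,0)$ is an orbit along which $DG$ is constant and hyperbolic. It therefore has a continuation $(x_t,b_t)$, which tends to $(p,p)$ exponentially fast, uniformly in the parameters. Along it $DG$ is uniformly close to a matrix with four distinct positive eigenvalues. So there are four invariant line fields, continuous in the parameters, which approach the eigenlines of $DG(p,p)$ exponentially fast. Consequently, for each eigenvalue $\ell$, with eigenvector $w$, the variational equation has a solution with
\[
\lim_{t\to-\infty}\ell^{-t}\zeta(t)=w,\qquad\lim_{t\to+\infty}\ell^{-t}\zeta(t)=c_\ell w .
\]
Here $c_\ell>0$ is a uniformly convergent infinite product, and so is continuous in the parameters. The same argument for the cocycle $DT_{\mu}(b_t)$ gives numbers $c'_\lambda,c'_\nu$, which equal one when $\theta=0$. This second cocycle is the action of $DF_N$ on the complementary invariant space $(V\cap\ff_1^\perp)\otimes\RR^2$.

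For each of these solutions, $\zeta^--w$ lies in the eigenspaces with eigenvalues larger than $\ell$, and $\zeta^+$ differs from the corresponding multiple of $w$ by a vector in those with smaller eigenvalues. This says that $B(\gamma_z)=L\Delta U$, where $\Delta$ acts on each $w$ by that multiple. Hence we can take $v_z=(\log(c_\lambda/c'_\lambda),\log(c_\nu/c'_\nu))$.

Finally, $x_t-b_t$ solves a linear recursion whose matrices tend exponentially fast to $A+\partial_1K(p,p)$ as $t\to-\infty$. So the limit $\alpha_ze_u=\lim_{t\to-\infty}\lambda^{-t}(x_t-b_t)$ is uniform in the parameters.
\end{proof}

We now fix seven nonzero homoclinic points $z_1,\dots,z_5,z',z''$ such that the fourteen $A$-orbits of these points and their negatives are disjoint, and such that $H_{z'}$ and $H_{z''}$ have some negative spectrum. This is possible because negativity can be tested on a finitely supported sequence, and so is open in $z$. For each of the seven points $z$, fix a cutoff $\chi_z$ on $M$, equal to one near $z$, with small support that meets the closure of the fourteen orbits only at $z$. Put
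\begin{equation}\label{eq:K0}
g_0(y)=g(q(y))+\sum_{z\in\{z',z''\}}\epsilon_z\big(\chi_z(y)-\chi_z(-y)\big),\qquad K_0(x,y)=g_0(y)e .
\end{equation}
The numbers $\epsilon_z$ are arbitrarily small and are chosen in \eqref{eq:trans} below. The function $g_0$ is odd, and it has the same derivative as $g\circ q$ on the fourteen orbits.

By Lemma \ref{lem:single}, if $K$ is close to $K_g$ and $N$ is large, then
\begin{equation}\label{eq:alpha}
\alpha_{z_1},\dots,\alpha_{z_5}\text{ are nonzero and distinct modulo }\lambda^{\ZZ}.
\end{equation}

\begin{lemma}\label{lem:V}
Every neighborhood of $K_0$ contains a nonempty open set $\cV$ such that, for each large $N$, conditions \eqref{S1} and {\rm(S2)} hold on a dense subset of $\cV$, with $\gamma_l=\gamma_{z_l}$.
\end{lemma}
\begin{proof}
For $\beta=(\beta^u,\beta^s)$ let $E_\beta=\diag(\beta^u,\beta^s)$ in the eigenbasis of $A$. Consider the perturbation
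\begin{equation}\label{eq:beta}
(x,y)\mapsto\chi_{z_l}(x)\,AE_\beta(x-x_0),
\end{equation}
where $x_0$ is the position of the first particle of $\gamma_{z_l}$ at time zero. It preserves that excursion and changes one derivative along it. It has no effect near $O$ or near the other $\gamma_{z_j}$. At $(K,\theta)=(K_0,0)$ it gives
\begin{equation}\label{eq:vbeta}
v_{z_l}=\big(\log(1+\beta^u),\log(1+\beta^s)\big).
\end{equation}
With three such perturbations of $K_0$, arbitrarily small, we arrange that at $\theta=0$ the origin lies in the interior of the triangle with vertices $v_{z_1},v_{z_2},v_{z_3}$. With a much smaller perturbation near $p$, we arrange that $\lambda\nu<1$. Let $\cV$ be a small neighborhood of the resulting kernel. By continuity, the triangle condition and the inequalities in \eqref{S1} hold on all of $\cV$ for all large $N$.

Fix such an $N$ and $K\in\cV$. We can vary $\partial_1K(p,p)$ and $\partial_2K(p,p)$ freely, so we may assume multiplicative independence. Write $v_{z_3}=-c_1v_{z_1}-c_2v_{z_2}$, with $c_1,c_2>0$. By Kronecker's theorem, the three vectors generate a dense semigroup if $1,c_1,c_2$ are rationally independent.

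Apply \eqref{eq:beta} with $l=3$. Then $B(\gamma_{z_3})$ is affine in $\beta$, so $v_{z_3}$ is real analytic on a fixed small disc. It is uniformly close to \eqref{eq:vbeta} there, if $\cV$ is close to $K_0$ and $N$ is large. Therefore no nontrivial linear combination of $c_1,c_2$ is constant in $\beta$, and rational independence holds for almost every $\beta$.
\end{proof}

\subsection{Degenerate excursions}\ \\
We first construct degenerate orbits for a continuum of particles. Let $z\in\{z',z''\}$ and $q_t=q(A^tz)$. The operator $H_0$, which corresponds to the fixed point $0$, is positive definite, and $H_z-H_0$ is compact. Hence there is $w_z\in(0,\frac12)$ such that
\[
H=(1-2w_z)H_0+2w_zH_z
\]
has lowest eigenvalue zero. Its eigenvector $\xi$ is strictly positive and decays like $\lambda_c^{-|t|}$, where $\lambda_c$ is computed for $K_g$. We have
\begin{equation}\label{eq:trans}
\sum_t\xi_t^2\big(g'(q_t)-g'(0)\big)<0,\qquad\sum_t\xi_t\,g_0(A^tz)\ne0 .
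\end{equation}
The first inequality follows from $\langle\xi,H\xi\rangle=0$. The second sum equals $\sum_t\xi_tg(q_t)+\epsilon_z\xi_0$, and we choose $\epsilon_z$ so that it is nonzero.

For $s\in\RR^4$ define the kernel
\[
k_s(x,y)=\sum_{z\in\{z',z''\}}\chi_z(y)\big(s_{z,1}+s_{z,2}\,q(y-z)\big)e .
\]
A \emph{label} is a measurable map $Y:[0,1]\to M$. We compare labels using
\[
d(Y,\tilde Y)=\sup_{t\in\ZZ}\int_0^1\operatorname{dist}\big(A^tY(\omega),A^t\tilde Y(\omega)\big)\,d\omega .
\]
Let $Y_z^{w_+,w_-}$ be equal to $z$ on $[0,w_+)$, to $-z$ on $(1-w_-,1]$, and to $0$ elsewhere. The \emph{reference label} for $z$ has $w_+=w_-=w_z$.

For $z=z'$ fix a number $\rho$ strictly between the values of $\lambda$ and $\lambda_c$ at $K_g$. For $z=z''$ put $\rho=1$. Given a label $Y$, we look for bounded measurable $u,\eta:\ZZ\times[0,1]\to\RR^2$ such that, with $x_t=A^tY+u_t$ and $\hat K=K+k_s$,
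\begin{equation}\label{eq:system}
\begin{split}
u_{t+1}(\omega)&=Au_t(\omega)+\int\hat K\big(x_t(\omega),x_t(\omega')\big)\,d\omega',\\
\rho\,\eta_{t+1}(\omega)&=A\eta_t(\omega)+\int D\hat K\big(x_t(\omega),x_t(\omega')\big)\big(\eta_t(\omega),\eta_t(\omega')\big)\,d\omega',\\
\int q(u_0)\,d\omega&=0,\qquad\int q(\eta_0)\,d\omega=\xi_0 .
\end{split}
\end{equation}
Thus $x_t$ is an orbit, and $\rho^t\eta_t$ is a nonzero solution of its variational equation. We impose \eqref{eq:system} for $z'$ and $z''$ simultaneously, with a pair of labels $\mathbf Y=(Y',Y'')$ and a common unknown $s$. For $K=K_0$ and the reference labels, oddness of $g_0$ gives the \emph{reference solution}
\[
s=0,\qquad u=0,\qquad\eta_t=\rho^{-t}(\xi_{t-1},\xi_t).
\]

\begin{lemma}\label{lem:ift}
For every small $\eps>0$ there is $\delta>0$ with the following property. If $\|K-K_0\|_{C^3}\le\delta$ and the labels are within $\delta$ of the reference labels, the system has a unique solution within $\eps$ of the reference solution, in the supremum norm. It satisfies
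\begin{equation}\label{eq:lip}
|s(K,\mathbf Y)-s(K_0,\tilde{\mathbf Y})|\le C\big(\|K-K_0\|_{C^3}+d(\mathbf Y,\tilde{\mathbf Y})\big).
\end{equation}
Let $w\in\RR^4$ collect the weights $w_\pm$ of the two labels. Then $S(w)=s(K_0,\mathbf Y^w)$ is a local diffeomorphism at the reference weights.
\end{lemma}
\begin{proof}
We first show that the derivative of the equations with respect to $(u,\eta,s)$ is invertible at the reference solution. Split $u$ and $\eta$ into their averages $\bar u,\bar\eta$ over $\omega$ and their parts of zero average. The kernel $K_0+k_s$ does not depend on its first argument. So the parts of zero average are governed by the operators $u_{t+1}-Au_t$ and $\rho\eta_{t+1}-A\eta_t$, which are invertible on bounded sequences.

The averages are governed by $J_1$ and $J_\rho$, where
\[
(J_\rho\zeta)_t=\rho\zeta_{t+1}-A\zeta_t-\big((1-2w_z)g'(0)+2w_zg'(q_t)\big)q(\zeta_t)e .
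\]
Since $\nu_c<1\le\rho<\lambda_c$, each of these is a compact perturbation of an invertible operator on $\ell^\infty(\ZZ,\RR^2)$, so it has index zero. The kernel of $J_\rho$ is spanned by $\rho^{-t}(\xi_{t-1},\xi_t)$. If $(J_\rho\zeta)_t=\phi_te$, then $H$ sends the sequence $\rho^tq(\zeta_t)$ to $-\rho^t\phi_t$. Pairing with $\xi$ gives
\begin{equation}\label{eq:range}
\sum_t\rho^t\xi_t\phi_t=0 .
\end{equation}
The parameter $s_{z,1}$ contributes a nonzero multiple of $e$, at time zero only, to the first equation for $z$. The parameter $s_{z,2}$ does the same in the second equation. Neither contributes elsewhere. Since $\xi_0>0$, these vectors are not in the ranges of $J_1$ and $J_\rho$, and the two normalizations remove the kernels. The derivative is therefore block triangular with invertible diagonal blocks: one solves for the parts of zero average, then for $(\bar u,s_{z,1})$, then for $(\bar\eta,s_{z,2})$.

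The equations have uniformly bounded second derivatives in the unknowns. For $K=K_0$ the labels enter only through integrals over $\omega'$. Hence replacing $(K_0,\tilde{\mathbf Y})$ by $(K,\mathbf Y)$ changes the equations and their first derivatives by at most the right side of \eqref{eq:lip}. The contraction principle now gives existence, uniqueness and \eqref{eq:lip}.

For $K=K_0$ the solution does not depend on $\omega$, and its equations are smooth in $w$. So $S$ is smooth. Suppose that $DS\,\dot w=0$ at the reference weights. Differentiating the first equation gives
\[
(J_1\dot u)_t=(\dot w_+-\dot w_-)\,g_0(A^tz)\,e .
\]
By \eqref{eq:range} and \eqref{eq:trans}, $\dot w_+=\dot w_-$, and then $\dot u=0$ by the normalization. The second equation now gives
\[
(J_\rho\dot\eta)_t=2\dot w_+\big(g'(q_t)-g'(0)\big)\rho^{-t}\xi_t\,e .
\]
By \eqref{eq:range} and \eqref{eq:trans} again, $\dot w_+=0$.
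\end{proof}

With $N$ particles the weights can only be multiples of $1/N$. We recover a continuous parameter by moving one particle at a time from one itinerary to another.

\begin{proposition}\label{prop:deg}
There is a neighborhood $\cU_0$ of $K_0$ such that the following holds for all large $N$. If $K\in\cU_0$ satisfies \eqref{S1} and {\rm(S2)} with $\gamma_l=\gamma_{z_l}$, then $K+k_s$ satisfies {\rm(S1)--(S3)} for some arbitrarily small $s$.
\end{proposition}
\begin{proof}
The kernel $k_s$ does not change $F_N$ near $O$ or near $\gamma_{z_1},\dots,\gamma_{z_5}$. So only (S3) needs proof.

We first fix $\eps$ in Lemma \ref{lem:ift}. At configurations with all but one coordinate within $2\eps$ of $0$, the derivative $DF_N$ is within $C(\eps+1/N+\|K-K_0\|_{C^1})$ of the matrix $\Lambda$ of $K_0$, in the maximum norm. The spectral projections of this matrix are bounded uniformly in $N$. For $\eps$ and $\cU_0$ small and $N$ large, hyperbolicity then gives:
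\begin{itemize}
\item[(a)] a half orbit that stays within $2\eps$ of $0$ lies on the local stable or unstable manifold of $O$;
\item[(b)] $\gamma_{z_l}$ is the only orbit that stays within $\eps$ of $(A^tz_l,0,\dots,0)$.
\end{itemize}

\emph{Step 1: labels with $s=0$.} Divide $[0,1]$ into $N$ equal intervals $I_i$, and identify $y\in M^N$ with the label equal to $y_i$ on $I_i$. By uniqueness, the solution for such labels is constant on each $I_i$, so $x_t$ is an orbit of $F_N$ for the kernel $K+k_s$. Moreover, $s$ is continuous in the labels for the usual topology of $M^N$, on the set where Lemma \ref{lem:ift} applies. Indeed, pointwise limits of solutions are solutions, and these are unique.

Lift $z$ to $\tilde z\in\RR^2$, and replace $Y_z^{w_+,w_-}$ by
\[
y_i=N\big(|I_i\cap[0,w_+)|-|I_i\cap(1-w_-,1]|\big)\,\tilde z\pmod{\ZZ^2}.
\]
This label is continuous in $w$ and differs from $Y_z^{w_+,w_-}$ on at most two of the intervals. Let $S_{K,N}(w)$ be the resulting value of $s$. Fix a small closed ball of weights around the reference point, on which $S$ is a diffeomorphism and the labels are within $\delta/2$ of the reference labels. On this ball $S_{K,N}$ is continuous, and by \eqref{eq:lip}
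\[
|S_{K,N}-S|\le C\big(\|K-K_0\|_{C^3}+1/N\big).
\]
If $\cU_0$ is small and $N$ is large, $S_{K,N}$ has the same nonzero Brouwer degree at $0$ as $S$. Hence it vanishes somewhere.

\emph{Step 2: homoclinic labels.} Take the two labels at this zero. In each, replace the at most two exceptional entries by nearby homoclinic points. Then add $A^{n_i}z_4$ to the $i$-th entry of the first label and $A^{n_i}z_5$ to that of the second, where $n_1,\dots,n_N$ are large distinct integers. Since $\sum_t\operatorname{dist}(A^tz_l,0)<\infty$, these changes have size at most $C/N$ for $d$, so Lemma \ref{lem:ift} still applies. They are arbitrarily small in $M^N$, so $s$ is arbitrarily small. The entries of each label are now homoclinic and distinct.

By (a), the two orbits are excursions. Call them $\gamma'$ and $\gamma''$. Their particles are distinct: if $x_i=x_j$ at one time, this holds at all times, so $A^t(y_i-y_j)$ stays within $2\eps$ of $0$ and $y_i=y_j$.

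The solution $\zeta(t)=\rho^t\eta_t$ is nonzero and is $O(\rho^t)$ in both time directions. Thus $\zeta^-$ lies in the eigenspaces of $\Lambda$ with eigenvalues larger than $\rho$, and $\zeta^+$ has no component in them. By the choice of $\rho$, this means that $\det_1B(\gamma')=0$ and $\det_NB(\gamma'')=0$.

\emph{Step 3: free configurations.} Let $n_1\to\infty$ with the other $n_i$ fixed, and move the origin of time to $-n_1$. The label of $\gamma'$ then tends to $(z_4,0,\dots,0)$. By (b), $\gamma'$ tends pointwise to $\gamma_{z_4}$. By (a), its points before some fixed time lie on the local unstable manifold, so its amplitude tends to $\alpha_{z_4}\ff_1$. Likewise, the amplitude of $\gamma''$ tends to $\alpha_{z_5}\ff_1$.

Let $a,\tilde a$ be the amplitudes of two members of $\{\gamma_1,\gamma_2,\gamma_3,\gamma',\gamma''\}$. We claim that, for large $n_1$, a relation
\begin{equation}\label{eq:rel}
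(a_i,a_j)=\lambda^n(\tilde a_k,\tilde a_l),\qquad i\ne j,\quad k\ne l,\quad n\in\ZZ,
\end{equation}
forces the two members to coincide and $n=0$. With $\theta=1/N$, the pairs of entries of $\ff_1$ are $(1-\theta,-\theta)$, $(-\theta,1-\theta)$ and $(-\theta,-\theta)$. No two of them are proportional. So the claim holds for the limiting amplitudes, by \eqref{eq:alpha}. It persists near them, because only finitely many $n$ are possible. Fix such an $n_1$.

Suppose that $\gamma'$ has no free configuration. Then, along a sequence $t\to-\infty$,
\[
(x_i(t),x_j(t))=(\tilde x_k(\tilde t),\tilde x_l(\tilde t))
\]
for fixed indices with $i\ne j$ and a fixed member $\tilde\gamma$, where $\tilde t\ne t$ if $\tilde\gamma=\gamma'$. These pairs are off the diagonal and tend to $(p,p)$, so $|\tilde t|\to\infty$. By \eqref{eq:ampl}, the difference of two distinct particles is asymptotically parallel to $e_u$ in the past and to $e_s$ in the future. Hence $\tilde t\to-\infty$. By \eqref{eq:ampl} again, $n=\tilde t-t$ is eventually constant and \eqref{eq:rel} holds. This contradicts the claim. The same argument applies to $\gamma''$.
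\end{proof}

\subsection{Infinitely many sinks}
\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Choose $K_0$ in \eqref{eq:K0} inside $\cU$ and inside the given neighborhood of $K_g$. By Lemma \ref{lem:V}, choose $\cV$ inside these two sets and inside $\cU_0$. Let $N_0$ be such that Lemma \ref{lem:V} and Proposition \ref{prop:deg} apply to all $N\ge N_0$.

For $N\ge N_0$ and $j\in\NN$, let $\cV_{N,j}$ be the set of $K\in\cV$ for which $F_N$ has a sink whose measure is at Wasserstein distance less than $1/j$ from $\delta_O$. This set is open, because sinks persist and $p(K)$ is continuous. It is dense by Lemma \ref{lem:V}, Proposition \ref{prop:deg} and Theorem \ref{thm:crit}. Hence
\[
\mathcal R=\bigcap_{N\ge N_0}\ \bigcap_{j\in\NN}\cV_{N,j}
\]
is residual in $\cV$. For $K\in\mathcal R$ and $N\ge N_0$, the measures of the sinks accumulate on $\delta_O$. Since $O$ is a saddle, there are infinitely many sinks.
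\end{proof}

\appendix
\section{Products of block matrices}\label{app:lin}
For sequences of invertible matrices, write $X_n\simeq X'_n$ if $X_n=E_nX'_nE'_n$ with $E_n,E_n'\to I$. This relation is preserved by multiplication on either side by a fixed invertible matrix.

\begin{lemma}\label{lem:prod}
For $j=1,\dots,l$, let $B_{j,n}\to L_j\Delta^{(j)}U_j$, with $\Delta^{(j)}$ block diagonal and invertible. Put $X_n=\Lambda^nB_{l,n}\Lambda^n\cdots B_{1,n}\Lambda^n$. Then, for all fixed $U$ and $L$,
\[
UX_nL\simeq\Delta^{(l)}\cdots\Delta^{(1)}\Lambda^{(l+1)n}.
\]
\end{lemma}
\begin{proof}
The blocks of $\Lambda$ are scalar and decreasing. So $\Lambda$ commutes with block diagonal matrices, and $\Lambda^nL\Lambda^{-n}\to I$ and $\Lambda^{-n}U\Lambda^n\to I$, uniformly for bounded $L,U$. The factorization $L\Delta U$ is defined and continuous on an open set. Hence $B_n\to L\Delta U$ implies $\Lambda^nB_n\Lambda^{jn}\simeq\Delta\Lambda^{(j+1)n}$ for $j\ge1$. Induction on $l$ gives the statement for $U=L=I$.

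It remains to show that $U\Lambda^nL\simeq\Lambda^n$. Since $(\Lambda^{-n}U\Lambda^n)L\to L$, we can write this matrix as $\tilde L_nE_n$, with $\tilde L_n\to L$ block lower triangular and unipotent, and $E_n\to I$. Then $U\Lambda^nL=(\Lambda^n\tilde L_n\Lambda^{-n})\Lambda^nE_n$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $1\le j<2N$. Every $2N\times2N$ matrix $B$ with $\det_jB=0$ is a limit of matrices $LQ\Pi_jQ'U$, with $Q,Q'$ block diagonal and invertible.
\end{lemma}
\begin{proof}
A singular $j\times j$ matrix is the product of a $j\times(j-1)$ matrix and a $(j-1)\times j$ matrix. So $\{\det_j=0\}$ is a polynomial image of a vector space. For $i\ne j$, the minor $\det_i$ does not vanish identically on this set, as $\Pi_j$ shows. We may therefore assume that $\det_iB\ne0$ for all $i\ne j$. Gaussian elimination then has scalar pivots, except for one invertible pivot in rows $j,j+1$, of the form
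\[
\begin{pmatrix}0&b\\c&d\end{pmatrix}=\begin{pmatrix}b&0\\d&c\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Thus $B$ is the product of an invertible lower triangular matrix, $\Pi_j$, and an invertible upper triangular matrix. Factor out the diagonal blocks of the two triangular matrices.
\end{proof}

\begin{lemma}\label{lem:group}
The matrices $\exp(tP_i)$, with $t\in\RR$ and $1\le i\le N$, generate a dense subgroup of the group $GL^+(V)$ of matrices with positive determinant.
\end{lemma}
\begin{proof}
For $i\ne j$ we have $\langle\ff_i,\ff_j\rangle=-1/N\ne0$. So $[P_i,P_j]$ is a nonzero multiple of $\ff_i\ff_j^T-\ff_j\ff_i^T$. These matrices span $\mathfrak{so}(V)$, because the $\ff_i$ span $V$. The closure of the group thus contains $SO(V)$. Conjugating $\exp(tP_1)$ by rotations and multiplying, we obtain all positive definite matrices. The polar decomposition completes the proof.
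\end{proof}

\section{Some properties of the coupled map $F_N$}\label{app:hyp}
Group the first and the second coordinates of all the particles. For $K=K_g$,
\begin{equation}\label{eq:DF}
DF_N=\begin{pmatrix}0&I\\-I&Q\end{pmatrix},\qquad(Qv)_i=\tau v_i+\frac1N\sum_jg'(q(x_j))v_j .
\end{equation}
This matrix and its inverse are bounded in the maximum norm, uniformly in $N$. Changing the kernel changes $DF_N$ by at most $C\|K-K_g\|_{C^1}$. So for $K$ near $K_g$, each $F_N$ is a local diffeomorphism homotopic to $A\times\dots\times A$, and hence a diffeomorphism. Also $DT_\mu$ is uniformly close to $A$. This proves Theorem \ref{thm:limit}(i).

The next lemma is the classical volume estimate for Bowen balls \cite{Bo}, with the dependence on $N$ made explicit.

\begin{lemma}\label{lem:entropy}
Assume \eqref{C1} and let $K$ be close to $K_g$. Then every $F_N$ is Anosov and has a unique physical measure $m_N$. For all small $\delta$ and all $n,N$, there is a finite partition $\cP$ of $M^N$ such that points in the same atom stay $C\delta$-close, in the maximum norm, up to time $n$, and
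\begin{equation}\label{eq:entropy}
\sum_{P\in\cP}m_N(P)\log\frac{m_N(P)}{\Leb(P)}\le CN\big(n\delta+|\log\delta|\big).
\end{equation}
\end{lemma}
\begin{proof}
For $v\in\RR^N$ with average $\bar v$, put $|v|_*=\max\{\eps_*|\bar v|,\max_i|v_i-\bar v|\}$. This norm is equivalent to the maximum norm, uniformly in $N$. The matrix $Q$ multiplies the deviations $v_i-\bar v$ by $\tau$, and
\[
|\overline{Qv}|\ge(\tau+\min g')|\bar v|-\|g'\|_\infty\max_i|v_i-\bar v| .
\]
By \eqref{C1}, for small $\eps_*$ there is $c>0$ such that $|Qv|_*\ge(2+c)|v|_*$. We use the maximum of the two $|\cdot|_*$ norms on $\RR^N\times\RR^N$.

The matrix \eqref{eq:DF} sends the graph $\{(Wv,v)\}$, with $\|W\|\le1$, to the graph of slope $(Q-W)^{-1}$. It expands it by at least $1+c$, and the induced map on slopes has Lipschitz constant at most $(1+c)^{-2}$. The inverse matrix has the same form once the two components are exchanged. These estimates persist near $K_g$ with a smaller $c$. Hence $F_N$ is Anosov, uniformly in $N$. It is transitive by \cite{Ma}. So it has a unique physical measure, which satisfies Pesin's entropy formula \cite{Bo}.

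Let $J_n(x)$ be the Jacobian of $DF_N^n(x)$ on the graph $W=0$, and let $J_n^u(x)$ be its Jacobian on the unstable space, both measured in the second component. Let $d_n$ be the Bowen distance up to time $n$, with balls $B_n$. If $d_n(x,y)\le3\delta$, the slope at time $t$ of the first graph along the orbit of $y$ differs from the unstable slope along the orbit of $x$ by at most $C(\delta+(1+c)^{-t})$. On $N\times N$ matrices that are bounded together with their inverses, $\log|\det|$ is $CN$-Lipschitz. Therefore
\[
|\log J_n(y)-\log J^u_n(x)|\le CN(1+n\delta).
\]
Slice the $\delta$-ball around $x$ into discs on which the first component is constant. By the graph transform, the part of each disc in $B_n(x,\delta)$ is mapped by $F_N^n$ onto a graph over a $\delta$-ball. A $\delta$-ball for $|\cdot|_*$ has volume at least $\delta^N$. So
\[
\Leb(B_n(x,\delta))\ge\delta^{2N}\Big/\max_{B_n(x,\delta)}J_n .
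\]
Take a maximal $2\delta$-separated set for $d_n$, and a partition $\cP$ with one atom for each of its points $x$, lying between $B_n(x,\delta)$ and $B_n(x,2\delta)$. The two estimates give
\[
-\sum_{P}m_N(P)\log\Leb(P)\le\int\log J_n^u\,dm_N+CN\big(n\delta+|\log\delta|\big).
\]
By expansivity, $\cP$ is a generator for $F_N^n$. So its entropy $-\sum_Pm_N(P)\log m_N(P)$ is at least the entropy of $F_N^n$, which equals $\int\log J^u_n\,dm_N$. This proves \eqref{eq:entropy}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} Bahsoun, W., \& Liverani, C. (2024). Mean field coupled dynamical systems: Bifurcations and phase transitions. arXiv:2402.11076.
\bibitem{BLS} Bahsoun, W., Liverani, C., \& S\'elley, F. M. (2023). Globally coupled Anosov diffeomorphisms: Statistical properties. \emph{Communications in Mathematical Physics}, 400, 1791--1822. arXiv:2208.02517.
\bibitem{BKZ} Bardet, J. B., Keller, G., \& Zweim\"uller, R. (2009). Stochastically stable globally coupled maps with bistable thermodynamic limit. \emph{Communications in Mathematical Physics}, 292, 237--270.
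\bibitem{BDP} Bonatti, C., D\'iaz, L. J., \& Pujals, E. R. (2003). A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources. \emph{Annals of Mathematics}, 158, 355--418.
\bibitem{Bo} Bowen, R. (1975). \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}. Lecture Notes in Mathematics 470, Springer.
\bibitem{ETT} Ekstroem, S., Tanzi, M., \& Tenaglia, G. Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos. arXiv:2209.13571.
\bibitem{F} Fernandez, B. (2014). Breaking of ergodicity in expanding systems of globally coupled piecewise affine circle maps. \emph{Journal of Statistical Physics}, 154, 999--1029.
\bibitem{Fr} Franks, J. (1971). Necessary conditions for stability of diffeomorphisms. \emph{Transactions of the American Mathematical Society}, 158, 301--308.
\bibitem{GC} Gallavotti, G., \& Cohen, E. G. D. (1995). Dynamical ensembles in stationary states. \emph{Journal of Statistical Physics}, 80, 931--970.
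\bibitem{GTS} Gonchenko, S. V., Turaev, D. V., \& Shil'nikov, L. P. (1993). Dynamical phenomena in multidimensional systems with a structurally unstable homoclinic Poincar\'e curve. \emph{Russian Acad. Sci. Dokl. Math.}, 47(3).
\bibitem{GL} Gou\"ezel, S., \& Liverani, C. (2006). Banach spaces adapted to Anosov systems. \emph{Ergodic Theory and Dynamical Systems}, 26, 189--217.
\bibitem{J} J\"arvenp\"a\"a, E. (1997). An SRB-measure for globally coupled circle maps. \emph{Nonlinearity}, 10, 1435--1469.
\bibitem{Kan} Kaneko, K. (1990). Clustering, coding, switching, hierarchical ordering, and control in a network of chaotic elements. \emph{Physica D}, 41, 137--172.
\bibitem{K00} Keller, G. (2000). An ergodic theoretic approach to mean field coupled maps. In \emph{Fractal geometry and stochastics II}, Birkh\"auser, 183--208.
\bibitem{Ma} Manning, A. (1974). There are no new Anosov diffeomorphisms on tori. \emph{American Journal of Mathematics}, 96, 422--429.
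\bibitem{N} Newhouse, S. E. (1974). Diffeomorphisms with infinitely many sinks. \emph{Topology}, 13, 9--18.
\bibitem{PV} Palis, J., \& Viana, M. (1994). High dimension diffeomorphisms displaying infinitely many periodic attractors. \emph{Annals of Mathematics}, 140, 207--250.
\bibitem{St} Sternberg, S. (1958). On the structure of local homeomorphisms of Euclidean $n$-space, II. \emph{American Journal of Mathematics}, 80, 623--631.
\bibitem{TT} Tenaglia, G., \& Tanzi, M. (2026). Uniform in time propagation of chaos for noisy mean-field coupled maps. arXiv:2609.05769.
\bibitem{Tu} Turaev, D. (1996). On dimension of non-local bifurcational problems. \emph{International Journal of Bifurcation and Chaos}, 6, 919--948.
\bibitem{W} Wormell, C. L. (2021). Non-hyperbolicity at large scales of a high-dimensional chaotic system. arXiv:2109.08080.
\end{thebibliography}
\end{document}
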